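\documentclass[a4paper]{amsart}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\E}{\mathsf{E}}

\begin{document}

\title[The full spectrum of the $p$-Laplacian on metric graphs]{Discreteness and Weyl asymptotics for the full spectrum of the $p$-Laplacian on metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider all eigenvalues, variational or not, of the $p$-Laplacian on a compact metric graph, $1<p<\infty$. We prove that they form a discrete set and obey a Weyl law, whatever the graph and its edge lengths. On trees every eigenvalue belongs to the Ljusternik--Schnirelman sequence. For every $p\neq2$, however, the Weyl constant exceeds the variational one on a large class of graphs with rationally independent edge lengths, including all bridgeless graphs with two disjoint cycles. A positive proportion of the eigenvalues is then non-variational. An example shows that the proportion of variational eigenvalues can be exponentially small in the number of cycles.
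\end{abstract}

\maketitle

\section{Introduction}

Ljusternik--Schnirelman theory provides the $p$-Laplacian with an unbounded sequence of \emph{variational} eigenvalues. For $p=2$ this sequence is the whole spectrum. For $p\neq2$ the method gives no information about other eigenvalues, and leaves three basic questions: is the spectrum discrete, is every eigenvalue variational, and how fast does the number of all eigenvalues grow? We refer to \cite{Lin} for the history of the first two on domains. A Weyl law was conjectured by Friedlander \cite{Fri} and proved by Mazurowski \cite{Maz}, but it counts only a min--max sequence.

On an interval the spectrum is explicit and entirely variational. Binding and Rynne \cite{BR} showed that non-variational eigenvalues appear on a circle once a suitable potential is added, and a recent preprint of Bobkov \cite{Bob} produces them on certain rectangles for $p$ close to $2$. On finite combinatorial graphs they were found by Amghibech \cite{Amg}, while Deidda, Putti and Tudisco \cite{DPT} proved that there are none on forests.

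On metric graphs, the first eigenvalue was studied by Del Pezzo and Rossi \cite{DPR}. Hofmann, Kennedy, Mugnolo and Pl\"umer \cite[Theorem~A.3]{HKMP2} obtained the Weyl law for the variational eigenvalues. If eigenvalues are written as $\lambda=(p-1)k^p$, it says that the number of variational ones up to $k$ is asymptotic to
\begin{equation}\label{eq:classical}
\frac{L}{\pi_p}\,k,\qquad \pi_p:=\frac{2\pi}{p\sin(\pi/p)},
\end{equation}
where $L$ is the total length. To our knowledge all three questions have remained open in this setting, and the spectrum of a general graph was not even known to be countable.

In this paper we answer them for metric graphs. The spectrum is always discrete, and its counting function is always asymptotic to $Wk$ for some constant $W$. On trees all eigenvalues are variational. In general they are not, and for each $p\neq2$ the constant $W$ can exceed $L/\pi_p$ by an arbitrarily large factor. Thus \eqref{eq:classical} fails for the full spectrum, without any potential or weight. We make no claim about domains.

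As Barra and Gaspard \cite{BG} did for $p=2$, we view the spectrum as the set of times at which a linear flow on a torus meets a fixed \emph{secular set}. For $p\neq 2$ no determinant describes this set. We show instead that it is definable in an o-minimal structure, and that its normal vectors are given by the amplitudes of the eigenfunctions; for the latter fact in the linear case see \cite{CdV}. The additional eigenvalues come from folds of the secular set.

The paper is organised as follows. Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:main} contains the statements. Discreteness and the Weyl law are proved in Section~\ref{sec:secular}. In Section~\ref{sec:var} we treat first trees and then graphs with cycles. Section~\ref{sec:examples} is devoted to two examples. The facts about definable sets that we need are listed in an appendix.

\section{Metric graphs and the $p$-Laplacian}\label{sec:prelim}

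Throughout, $1<p<\infty$ and $\varphi(s):=|s|^{p-2}s$. We denote by $\G$ a compact, connected metric graph with vertex set $\V$, edge set $\E$, $d:=|\E|$ edges, edge lengths $\ell=(\ell_e)$ and total length $L$. Loops and parallel edges are allowed. We assume that no vertex has degree two. Such vertices can be suppressed, so this only excludes the circle, whose spectrum is explicit. The lengths are \emph{rationally independent} if they are linearly independent over $\mathbb{Q}$.

Let $W^{1,p}(\G)$ be the space of continuous real functions which are edgewise in $W^{1,p}$, and put $R(f):=\int|f'|^p/\int|f|^p$. A number $\lambda$ is an \emph{eigenvalue} if some $0\neq u\in W^{1,p}(\G)$ satisfies
\begin{equation}\label{eq:weak}
\int_\G\varphi(u')f'=\lambda\int_\G\varphi(u)f\qquad\text{for all }f\in W^{1,p}(\G).
\end{equation}
Equivalently, $-(\varphi(u'))'=\lambda\varphi(u)$ on every edge, and the outgoing values of $\varphi(u')$ sum to zero at every vertex. If $\lambda=(p-1)k^p$ with $k\geq0$, we call $k$ an \emph{eigenfrequency}.

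\begin{definition}
The \emph{variational eigenvalues} are $\lambda_n=(p-1)k_n^p:=\inf_K\max_KR$, where $K$ ranges over the compact symmetric subsets of $\{f\in W^{1,p}(\G):\|f\|_p=1\}$ of Krasnosel'skii genus at least $n$. We set $N^{\rm var}(k):=\#\{n:k_n\leq k\}$, and denote by $N(k)$ the number of all distinct eigenfrequencies in $(0,k]$.
\end{definition}

We use two standard facts from Ljusternik--Schnirelman theory, see \cite{Szu} and \cite[Appendix~A]{HKMP2}. Each $\lambda_n$ is an eigenvalue, and if $\lambda_n=\lambda_{n+1}$, then this eigenvalue has infinitely many normalised eigenfunctions. Rescaling the edges shows that $\lambda_n$ depends continuously on $\ell$.

Let $S$ be the generalised sine, that is, the solution of $-(\varphi(S'))'=(p-1)\varphi(S)$ with $S(0)=0$ and $S'(0)=1$, and let $C:=\varphi(S')$; see \cite[Chapter~1]{DR}. Initial value problems for this equation are uniquely solvable. Both $S$ and $C$ are of class $C^1$, $S$ is odd and is positive on $(0,\pi_p)$, and
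\[
|S|^p+|S'|^p=1,\qquad S(\theta+\pi_p)=-S(\theta),\qquad S(\pi_p-\theta)=S(\theta).
\]
With $\T:=\R/2\pi_p\Z$, the map
\begin{equation}\label{eq:polar}
(A,\theta)\mapsto\big(AS(\theta),\,A^{p-1}C(\theta)\big)
\end{equation}
is a $C^1$ diffeomorphism of $(0,\infty)\times\T$ onto $\R^2\setminus\{0\}$, with Jacobian $-(p-1)A^{p-1}$. On an oriented edge $e$, an eigenfunction of frequency $k>0$ therefore has the form $A_eS(kx+\theta_e)$ with $A_e\geq0$.

\begin{lemma}\label{lem:minmax}
\begin{enumerate}
\item If there are $n$ nonzero functions $f_i$ with $R(f_i)\leq\lambda$ and pairwise disjoint sets $\{f_i\neq0\}$, then $\lambda_n\leq\lambda$.
\item If $R(f)\geq\lambda$ for all nonzero $f$ vanishing at $n$ given points, then $\lambda_{n+1}\geq\lambda$.
\item For all $k>0$ we have $Lk/\pi_p-d\leq N^{\rm var}(k)\leq Lk/\pi_p+|\V|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The unit sphere of the span of the $f_i$ has genus $n$, and $R\leq\lambda$ on it.

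(2) On a set of genus at least $n+1$, the odd map to $\R^n$ given by evaluation at the points has a zero.

(3) We subdivide the edges, as is done for $p=2$ in \cite[Section~5]{HKMP1}. The lowest Dirichlet frequency of an interval of length $a$ is $\pi_p/a$. Let $j_e:=\lfloor k\ell_e/\pi_p\rfloor$. The edge $e$ contains $j_e$ disjoint open intervals of length $\pi_p/k$, so (1) gives the lower bound. It can also be cut at $j_e$ points into intervals shorter than $\pi_p/k$. Applying (2) to these points and the vertices gives the upper bound.
\end{proof}

\section{Main results: discreteness and density of the full spectrum}\label{sec:main}

Our first theorem requires no assumption on the edge lengths.

\begin{theorem}\label{thm:discrete}
There is a constant $M$, depending only on $p$ and the underlying combinatorial graph, such that each interval $[a,a+1/L)$, $a>0$, contains at most $M$ eigenfrequencies. In particular, the spectrum is discrete. Moreover, there is $W=W(\G,p)\in(0,\infty)$ such that
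\[
N(k)=Wk+o(k)\qquad\text{as }k\to\infty.
\]
\end{theorem}

For generic lengths, $W$ is a linear function of $\ell$ and determines the density of the non-variational eigenvalues.

\begin{theorem}\label{thm:formula}
There are numbers $m_e\geq2$, $e\in\E$, depending only on $p$ and the combinatorial graph, such that for all rationally independent lengths
\begin{equation}\label{eq:W}
W=\frac1{2\pi_p}\sum_{e\in\E}m_e\ell_e\geq\frac{L}{\pi_p}.
\end{equation}
The number of non-variational eigenfrequencies in $(0,k]$ is then $(W-L/\pi_p)k+o(k)$.
\end{theorem}

Both theorems are proved in Section~\ref{sec:secular}. The next two, proved in Section~\ref{sec:var}, show that the size of $W$ depends on the topology of the graph.

\begin{theorem}\label{thm:tree}
If $\G$ is a tree, with arbitrary edge lengths, then every eigenvalue is variational.
\end{theorem}

\begin{theorem}\label{thm:cycles}
Let $p\neq2$. Suppose that $\G$ consists of two disjoint connected subgraphs and at least two edges joining one to the other, and that each of the two subgraphs contains a cycle or a vertex of degree one in $\G$. Then $W>L/\pi_p$ for all rationally independent lengths.
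\end{theorem}

The simplest such graph is a cycle with pendant edges at two different points. The hypothesis also holds for every bridgeless graph with two vertex-disjoint cycles: enlarge the two cycles, one adjacent vertex at a time, until they cover $\V$.

Finally, no bound on $W$ in terms of $L$ and $p$ alone is possible.

\begin{theorem}\label{thm:exp}
For every $p\neq2$ there is $\rho>1$ with the following property. For each $\beta\geq1$ there is a graph with first Betti number $\beta$, $3\beta+1$ edges and a distinguished edge $e_0$, such that
\[
W\geq\rho^\beta\,\frac{\ell_{e_0}}{\pi_p}
\]
for all rationally independent lengths. If $e_0$ has at least average length, the asymptotic proportion of variational eigenvalues is thus at most $(3\beta+1)\rho^{-\beta}$.
\end{theorem}

\begin{remark}
The quantity $W$ does not refer to any min--max scheme. Theorems~\ref{thm:cycles} and~\ref{thm:exp} therefore show that \emph{every} sequence of eigenvalues obeying \eqref{eq:classical} misses a positive proportion of the spectrum of these graphs. Replacing the genus by another index with the same asymptotics does not help.
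\end{remark}

\section{The secular set}\label{sec:secular}

\subsection{Variation of the phases}
We orient the edges. A triple $(A,\theta,\kappa)\in[0,\infty)^d\times\T^d\times\T^d$ assigns a \emph{value} and an \emph{outgoing flux} to each end of each edge $e$, namely
\[
\big(A_eS(\theta_e),\,A_e^{p-1}C(\theta_e)\big)\qquad\text{and}\qquad\big(A_eS(\theta_e+\kappa_e),\,-A_e^{p-1}C(\theta_e+\kappa_e)\big)
\]
at the initial and the terminal end, respectively. We call $A_e$ the \emph{amplitude} and $\kappa_e$ the \emph{phase} of $e$.

\begin{definition}
Such a triple is a \emph{state} if at every vertex the values agree and the fluxes sum to zero, $\sum_eA_e^p=1$, and $\theta_e=0$ whenever $A_e=0$. The set of states is denoted by $\M$. The \emph{secular set} $\Sigma\subset\T^d$ is its image under the projection to $\kappa$.
\end{definition}

Neither $\M$ nor $\Sigma$ depends on $\ell$. A number $k>0$ is an eigenfrequency if and only if $k\ell\in\Sigma$, and the states over $k\ell$ correspond to the eigenfunctions up to positive factors. We identify $\T$ with $[0,2\pi_p)$. By Lemma~\ref{lem:definable}, $\M$ and $\Sigma$ are then definable in the sense of Appendix~\ref{sec:app}.

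\begin{lemma}\label{lem:normal}
Let $Y\subset\M$ be definable. Its projection to $\T^d$ is a finite disjoint union of cells, each of which carries a $C^1$ section $\kappa\mapsto(A,\theta,\kappa)\in Y$ such that the vector $(A_e^p)_{e\in\E}$ is orthogonal to the cell at $\kappa$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:omin} there are a definable section and a partition into cells on which the section is $C^1$ and each $A_e$ is either positive or identically zero. Differentiate along a curve in one cell. Let $x$ and $w$ be the value and the flux at an end of $e$. From $C'=-(p-1)\varphi(S)$ and $|S|^p+|S'|^p=1$ we get
\[
w\dot x-\frac{x\dot w}{p-1}=
\begin{cases}
A_e^p\,\dot\theta_e&\text{at the initial end},\\
-A_e^p\,(\dot\theta_e+\dot\kappa_e)&\text{at the terminal end},
\end{cases}
\]
since the terms containing $\dot A_e$ cancel. At each vertex the left-hand sides sum to zero, because $x$ is common to all ends and the fluxes sum to zero. Summing over the vertices gives $\sum_eA_e^p\dot\kappa_e=0$.
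\end{proof}

The vector $(A_e^p)$ is nonzero and has nonnegative entries. Hence $\dim\Sigma\leq d-1$. Moreover, $\Sigma$ contains no line segment whose direction has positive entries, as we see by taking for $Y$ the states over such a segment.

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
For $\kappa\in\T^d$ let
\[
n_\ell(\kappa):=\#\{s\in[0,1):\kappa+s\ell\in\Sigma\}.
\]
The set in braces is definable and contains no interval, so it is finite. As $\kappa$ ranges over $\T^d$ and $\ell$ over the positive vectors with $L=1$, these sets form a definable family. Their cardinalities are therefore bounded by a constant $M$. After scaling, this is the first assertion.

Now fix $\ell$. The function $n_\ell$ is bounded, and $n_\ell(s\ell)$ counts the eigenfrequencies in $[s,s+1)$. Thus
\[
N(k)=\int_0^kn_\ell(s\ell)\,ds+O(1).
\]
The closure $H$ of $\R\ell$ in $\T^d$ is a subtorus, which we parametrise by some $\T^r$ through an integer matrix. In this parametrisation $n_\ell$ is definable and takes finitely many values. It is thus continuous outside a null set, and so Riemann integrable. The Kronecker--Weyl equidistribution theorem gives
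\begin{equation}\label{eq:mean}
\lim_{k\to\infty}\frac{N(k)}k=\int_Hn_\ell\,d\mu_H=:W,
\end{equation}
where $\mu_H$ is the Haar probability measure. By Lemma~\ref{lem:minmax}(3), the sequence $(k_n)$ has positive density and repeats each value a bounded number of times. Hence $W>0$.
\end{proof}

\subsection{Rationally independent lengths}
Since $N$ counts distinct eigenfrequencies, the inequality in \eqref{eq:W} requires control of the repetitions in $(k_n)$.

\begin{lemma}\label{lem:finite}
The definable set $\Sigma_\infty$ of those $\kappa$ over which there are infinitely many states has dimension at most $d-2$.
\end{lemma}

\begin{proof}
Suppose that $\Sigma_\infty$ contains a cell $X$ of dimension $d-1$. Apply Lemma~\ref{lem:normal} to the states over $X$ for which $(A_e^p)$ is not orthogonal to $X$. It shows that their projection has dimension at most $d-2$. After shrinking $X$, we may thus assume that $(A_e^p)$ is normal to $X$ for every state over $X$. By the normalisation, all states over a given $\kappa\in X$ then have the same amplitudes.

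Fix $\kappa\in X$. The amplitudes and the vertex values $x_v$ determine a state up to finitely many choices. Hence there is a definable $C^1$ curve of states over $\kappa$ along which some $x_v$ is not constant. Restricting the curve, we may assume that each $x_v$ and each $\theta_e$ is constant or strictly monotone. If $x_v$ is not constant and $e$ is incident with $v$, then $A_e>0$ and $\theta_e$ is not constant, so the value at the other end of $e$ is not constant either. As $\G$ is connected, no $x_v$ is constant. Restricting once more, we may assume that no value and no flux vanishes.

With $z=|x_v|^p$, the flux condition at $v$ reads
\[
\sum_j\varepsilon_j\,(A_j^p-z)^{1-1/p}=0.
\]
Here $j$ runs over the edge ends at $v$, the signs $\varepsilon_j$ are fixed, and $z$ ranges over an interval. The functions $z\mapsto(a-z)^{1-1/p}$ with distinct $a$ are linearly independent: continue a relation analytically up to the smallest $a$ occurring in it, where exactly one derivative is unbounded. The ends at $v$ can therefore be arranged in pairs with equal amplitudes and opposite fluxes.

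Following these pairs decomposes $\E$ into closed trails. Along a trail, the angle in \eqref{eq:polar} advances by $\kappa_e$ on each edge $e$ and is continuous at the vertices. Hence the phases of each trail sum to zero in $\T$. If there are at least two trails, then $\kappa$ satisfies two independent linear conditions, taken from a finite list. Such $\kappa$ form a set of dimension at most $d-2$.

If there is only one trail, all amplitudes equal $d^{-1/p}$. All degrees are even, hence at least four, and so $|\V|\leq d/2$ and $d\geq2$. A state with these amplitudes, including its phases, is determined up to finitely many choices by its vertex values. These states thus form a set of dimension at most $|\V|$. The points over which there are infinitely many of them form a set of dimension at most $|\V|-1\leq d-2$.

We have covered $X$ by two sets of dimension at most $d-2$, a contradiction.
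\end{proof}

For $e\in\E$ and phases $\kappa'\in\T^{d-1}$ of the other edges, let
\[
n_e(\kappa'):=\#\{\kappa_e\in\T:(\kappa_e,\kappa')\in\Sigma\}.
\]
Since $\dim\Sigma\leq d-1$, this function is essentially bounded. We define $m_e$ to be its mean value.

\begin{lemma}\label{lem:two}
For almost every $\kappa'$ we have $n_e(\kappa')\geq2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:finite}, for almost every $\kappa'\in(0,2\pi_p)^{d-1}$ the circle $\T\times\{\kappa'\}$ misses $\Sigma_\infty$. Give the other edges the lengths $\kappa'$, give $e$ the length $s\geq1$, and let $k_n(s)$ be the variational frequencies. By Lemma~\ref{lem:minmax}(3), at least $s/\pi_p-O(1)$ indices satisfy $k_n(s)\leq1<k_n(1)$. For each of them there is, by continuity, some $s_n\in(1,s]$ with $k_n(s_n)=1$, and so $(s_n,\kappa')\in\Sigma$. The $s_n$ are distinct, because a repeated variational eigenvalue has infinitely many normalised eigenfunctions. Thus
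\[
n_e(\kappa')\Big(\frac{s}{2\pi_p}+1\Big)\geq\frac{s}{\pi_p}-O(1),
\]
and the claim follows as $s\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Here $H=\T^d$ in \eqref{eq:mean}. Let $\Sigma'$ be the union of the $(d-1)$-dimensional cells given by Lemma~\ref{lem:normal} for $Y=\M$. It has a unit normal $\nu$ with nonnegative entries, and the other cells do not contribute to the integrals below. We apply the area formula to the map $(\kappa,s)\mapsto\kappa-s\ell$ on $\Sigma'\times[0,1)$, and then to the coordinate projections of $\Sigma'$. This gives
\[
\int_{\T^d}n_\ell\,d\kappa=\int_{\Sigma'}|\nu\cdot\ell|\,d\mathcal{H}^{d-1}
=\sum_e\ell_e\int_{\Sigma'}\nu_e\,d\mathcal{H}^{d-1}
=\sum_e\ell_e\int_{\T^{d-1}}n_e\,d\kappa'.
\]
Dividing by $(2\pi_p)^d$ and using Lemma~\ref{lem:two}, we obtain \eqref{eq:W}.

The proof of \eqref{eq:mean} also applies with $\Sigma_\infty$ in place of $\Sigma$, and the integral then vanishes by Lemma~\ref{lem:finite}. So only $o(k)$ values in $(0,k]$ are repeated in the sequence $(k_n)$, each a bounded number of times. The number of distinct variational frequencies in $(0,k]$ is therefore $Lk/\pi_p+o(k)$, which proves the last assertion.
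\end{proof}

\section{Variational and non-variational eigenvalues}\label{sec:var}

\subsection{Trees}
We use the following classical property of trees, see \cite{GL}. If a finite family of subtrees has no $n+1$ pairwise disjoint members, then some set of at most $n$ points meets all members. By compactness of $\G^n$, this extends to arbitrary families of nonempty compact connected subsets of a compact tree $\G$.

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Since $\lambda_1=0$, it suffices to consider an eigenvalue $\lambda>0$. Let $\mathcal F$ be the family of compact connected sets which contain the support of a nonzero function $f$ with $R(f)<\lambda$. Let $K_1,\dots,K_n$ be a pairwise disjoint subfamily of maximal cardinality; $n$ is finite by Lemma~\ref{lem:minmax}. We show that $\lambda=\lambda_{n+1}$.

Choose $n$ points meeting every member of $\mathcal F$. Suppose that $f$ vanishes at these points and $R(f)<\lambda$. For small $\varepsilon>0$ the function $(|f|-\varepsilon)_+$ also has quotient less than $\lambda$, and hence so does its restriction to some component of $\{|f|>\varepsilon\}$. The closure of this component belongs to $\mathcal F$ and misses the chosen points, which is impossible. Lemma~\ref{lem:minmax}(2) now gives $\lambda_{n+1}\geq\lambda$.

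For the converse, let $u$ be an eigenfunction. On each edge, either $u$ vanishes identically, or it has finitely many zeros and $u'\neq0$ at each of them. Let $Z$ be the set of zeros on the closed edges of the second kind, and let $D_1,\dots,D_r$ be the components of $\{u\neq0\}$. Their boundaries lie in $Z$. By the flux condition and the absence of cycles, each point of $Z$ lies on the boundary of at least two $D_i$. The incidence graph between $Z$ and the $D_i$ is a forest, so $2|Z|\leq|Z|+r-1$, that is, $r\geq|Z|+1$.

If $f$ has compact support in $D_i$, where $u>0$, say, we may test \eqref{eq:weak} with $|f|^p/u^{p-1}$. Young's inequality gives Picone's estimate
\[
\lambda\int|f|^p=\int\Big(p\,\varphi\Big(\frac{u'f}{u}\Big)f'-(p-1)\Big|\frac{u'f}{u}\Big|^p\Big)\leq\int|f'|^p .
\]
Hence no $K_j$ is contained in a set $D_i$, and every $K_j$ which meets some $D_i$ contains a point of $Z$. There are at most $|Z|$ such $K_j$. We discard them and use instead the $r$ functions $u\mathbf 1_{D_i}$, whose quotients equal $\lambda$. Together with the functions supported in the remaining $K_j$, this gives at least $n+1$ functions as in Lemma~\ref{lem:minmax}(1). Thus $\lambda_{n+1}\leq\lambda$.
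\end{proof}

\subsection{Parallel edges}
Let $t:=C/\varphi(S)$. This function is $\pi_p$-periodic, maps $(0,\pi_p)$ onto $\R$, and satisfies $t'=-(p-1)|S|^{-p}$.

Consider a single edge with phase $\kappa\notin\pi_p\Z$, and put
\[
D(\theta):=S(\theta+\kappa)S'(\theta)-S'(\theta+\kappa)S(\theta).
\]
If $D(\theta)=0$, the points $(S,S')(\theta)$ and $(S,S')(\theta+\kappa)$ of the curve $|x|^p+|y|^p=1$ agree up to sign, which forces $\kappa\in\pi_p\Z$. So $D$ has no zeros, and $\theta\mapsto[S(\theta):S(\theta+\kappa)]$ is a local $C^1$ diffeomorphism from $\R/\pi_p\Z$ to the projective line. It is bijective because $[0:1]$ has only one preimage.

The two end values $x,y$ therefore determine the solution on the edge. If both are nonzero, the outgoing fluxes are
\begin{equation}\label{eq:flux}
\varphi(x)\,h_\kappa(y/x)\quad\text{and}\quad\varphi(y)\,h_\kappa(x/y),
\qquad\text{where}\quad h_\kappa\Big(\frac{S(\theta+\kappa)}{S(\theta)}\Big):=t(\theta).
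\end{equation}
The function $h_\kappa(y)$ is $C^1$ in $(\kappa,y)$, and $h_{\kappa+\pi_p}(y)=h_\kappa(-y)$. The chain rule gives
\begin{equation}\label{eq:hprime}
h_\kappa'(y)=\frac{(p-1)\,|S(\theta)|^{2-p}}{D(\theta)}\qquad\text{at }y=\frac{S(\theta+\kappa)}{S(\theta)}.
\end{equation}
Replacing $\theta$ by $\pi_p-\theta-\kappa$ inverts $y$ and preserves $D$, whence
\begin{equation}\label{eq:recip}
h_\kappa'(1/y)=|y|^{2-p}\,h_\kappa'(y).
\end{equation}
Taking $\theta=-\kappa$ in \eqref{eq:hprime}, and letting $\theta\to0$ in the definition of $h_\kappa$, we find
\begin{equation}\label{eq:ends}
\frac{h_\kappa'(0)}{p-1}=\lim_{y\to\pm\infty}\frac{h_\kappa(y)}{\varphi(y)}=\frac1{\varphi(S(\kappa))}.
\end{equation}

For $p=2$ each $h_\kappa$ is affine. The next lemma is the only place where the assumption $p\neq2$ is used.

\begin{lemma}\label{lem:fold}
Let $p\neq2$ and $m\geq2$. There are phases $\kappa_1,\dots,\kappa_m\notin\pi_p\Z$, an open interval $J$ and $C^1$ functions $0<y_1<y_2<y_3$ on $J$ such that $h:=\sum_jh_{\kappa_j}$ satisfies $h(y_i(c))=c$ and $h'(y_i(c))\neq0$. The three numbers $g_i(c):=h(1/y_i(c))$ are distinct for each $c\in J$, and
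\begin{equation}\label{eq:speed}
g_i'(c)=-y_i(c)^{-p}.
\end{equation}
\end{lemma}

\begin{proof}
For $0<\kappa<\pi_p$, the choices $\theta=(\pi_p-\kappa)/2$ and $\theta=-\kappa/2$ in \eqref{eq:hprime} give
\[
h_\kappa'(1)=\frac{p-1}{2\,(S^{p-1}S')\big(\frac{\pi_p-\kappa}2\big)},\qquad
h_\kappa'(-1)=\frac{p-1}{2\,(S^{p-1}S')\big(\frac\kappa2\big)}.
\]
Since $C(\pi_p/2)=0$ and $C'(\pi_p/2)=-(p-1)$, there are $a,b>0$ such that
\begin{equation}\label{eq:rates}
h_\kappa'(1)\sim a\,\kappa^{-1/(p-1)},\qquad h_\kappa'(-1)\sim b\,\kappa^{-(p-1)}\qquad\text{as }\kappa\to0^+.
\end{equation}
Let $\sigma$ be the sign of $p-2$. For small $\varepsilon>0$ take $\kappa_1=\varepsilon$, $\kappa_2=\pi_p+\varepsilon'$ and $\kappa_j=\pi_p/2$ for $j\geq3$, where $\varepsilon'\in(0,\pi_p/2)$ is determined by
\[
\sum_j\frac1{\varphi(S(\kappa_j))}=S(\varepsilon)^{1-p}-S(\varepsilon')^{1-p}+m-2=\sigma .
\]
Then $\varepsilon'/\varepsilon\to1$ as $\varepsilon\to0$. We have $h'(1)=h_\varepsilon'(1)-h_{\varepsilon'}'(-1)+O(1)$, so \eqref{eq:rates} shows that $\sigma h'(1)\to-\infty$. Fix $\varepsilon$ with $\sigma h'(1)<0$.

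By \eqref{eq:ends}, $\sigma h'(0)>0$ and $\sigma h(y)\to\infty$ as $y\to\infty$. Hence $\sigma h$ takes each value in the nonempty open interval between $\max\{\sigma h(0),\sigma h(1)\}$ and $\max_{[0,1]}\sigma h$ at least three times on $(0,\infty)$. By Sard's theorem one of these values is regular, and the inverse function theorem provides $J$ and the $y_i$. Formula \eqref{eq:speed} follows from \eqref{eq:recip}. It shows that $g_i-g_j$ is strictly monotone for $i\neq j$, so these differences have no zeros once $J$ is shrunk.
\end{proof}

\subsection{Graphs with cycles}
We need the fluxes of two further kinds of edge, at a vertex with value $x\neq0$. A pendant edge with phase $\kappa\notin\pi_p/2+\pi_p\Z$ has outgoing flux $\tau(\kappa)\varphi(x)$ there, where
\begin{equation}\label{eq:pendant}
\tau(\kappa)=t(\pi_p/2-\kappa).
\end{equation}
An edge with phase $0<|\kappa|<\pi_p$ and value $x$ at both ends has total outgoing flux $\tau(\kappa)\varphi(x)$, where now
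\begin{equation}\label{eq:loop}
\tau(\kappa)=2h_\kappa(1)=2\,t\big((\pi_p-\kappa)/2\big).
\end{equation}
In both cases $\tau'>0$, and $\tau$ takes every nonzero real value.

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Let $\G_1,\G_2$ be the two subgraphs and $e_1,\dots,e_m$ the edges joining them. In $\G_i$ choose an edge $f_i$ which lies on a cycle of $\G_i$ or is a pendant edge of $\G$. Remove $f_i$ from $\G_i$, together with its vertex of degree one in the second case, and let $T_i$ be a spanning tree of the connected graph that remains. Let $T$ be the set of edges, and $\V'$ the set of vertices, of $T_1\cup T_2$. Thus $|\V'|=|T|+2$.

We claim that $n_{f_2}\geq3$ on a nonempty open set. By Lemma~\ref{lem:two} this gives $m_{f_2}>2$, and the theorem follows from \eqref{eq:W}.

We regard the phases of all edges other than $f_2$ as parameters. The unknowns are the phase $\kappa_{f_2}$, the values $x_v$ for $v\in\V'$, and the fluxes $w_e$ at the initial ends of the edges $e\in T$. We normalise $x_v=1$ at one vertex of $T_1$. For $e\in T$, the value and flux at the terminal end are obtained by adding $\kappa_e$ to the angle in \eqref{eq:polar}. For the other edges, the fluxes are given by \eqref{eq:flux}, or by \eqref{eq:pendant} for a pendant $f_i$. We impose continuity at the terminal end of each $e\in T$ and the flux condition at each $v\in\V'$. This is a system of $2|T|+2$ equations in as many unknowns. It is of class $C^1$ wherever all $x_v\neq0$ and the formulae apply, and each such solution gives a point of $\Sigma$.

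As base parameters we take the phase $0$ on $T$, the phases of Lemma~\ref{lem:fold} on $e_1,\dots,e_m$, and the phase $\pi_p/2$ on all other edges except $f_1$ and $f_2$. The continuity equations are then linear. They say that $x_v=1$ on $T_1$ and that $x_v$ equals a constant $y$ on $T_2$. Summing the flux conditions over each $T_i$ eliminates the $w_e$ and gives
\begin{equation}\label{eq:reduced}
h(y)+b_1+\tau_1(\kappa_{f_1})=0,\qquad h(1/y)+b_2+\tau_2(\kappa_{f_2})=0.
\end{equation}
Here $\tau_i$ is given by \eqref{eq:pendant} or \eqref{eq:loop}, and the constant $b_i$ collects the contributions \eqref{eq:loop} of the remaining edges of $\G_i$ outside $T_i$. The other flux conditions, one for each vertex of $T_i$ except a root, contain the $w_e$ through the reduced incidence matrix of a forest. This matrix is invertible, so they determine the $w_e$ uniquely.

Choose $c\in J$ such that $c+b_1$ and the three numbers $g_i(c)+b_2$ are nonzero; this is possible by \eqref{eq:speed}. Fix the last parameter by $\tau_1(\kappa_{f_1})=-c-b_1$. Then \eqref{eq:reduced} has three solutions with $y=y_i(c)$, and their phases $\kappa_{f_2}$ are distinct because the $g_i(c)$ are. At each of them the Jacobian of \eqref{eq:reduced} with respect to $(y,\kappa_{f_2})$ is $h'(y)\,\tau_2'(\kappa_{f_2})\neq0$.

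The elimination just described puts the Jacobian matrix of the whole system in block triangular form with invertible diagonal blocks. By the implicit function theorem, the three solutions persist for all nearby parameters, and their phases $\kappa_{f_2}$ remain distinct. This proves the claim.
\end{proof}

\section{The Weyl constant in two examples}\label{sec:examples}

\subsection{Many cycles through one vertex}
Take a vertex $o$ carrying a pendant edge $e_0$. For $j=1,\dots,\beta$, join $o$ to a new vertex $v_j$ by two parallel edges, and attach a pendant edge $f_j$ at $v_j$. We call these three edges the $j$-th \emph{petal}.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
We look for solutions with value $1$ at $o$. Consider one petal, with phases $(\kappa_1,\kappa_2,\kappa_f)\in\T^3$ and value $1/y$ at its vertex $v_j$, and put $h=h_{\kappa_1}+h_{\kappa_2}$. The condition at $v_j$ is
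\begin{equation}\label{eq:petal}
h(y)=c,\qquad c:=-t(\pi_p/2-\kappa_f),
\end{equation}
and the petal contributes the flux $h(1/y)$ at $o$.

For almost all phases we have $S(\kappa_1)\neq-S(\kappa_2)$ and $c\neq h(0)$. Then $h$ is surjective by \eqref{eq:ends}, so \eqref{eq:petal} has a solution $y\neq0$. By Lemma~\ref{lem:fold} with $m=2$ and the implicit function theorem, there is an open box $U\subset\T^3$ on which \eqref{eq:petal} has three distinct positive solutions of class $C^1$. Their fluxes satisfy \eqref{eq:speed}, by \eqref{eq:recip}. Let $\delta>0$ be the Haar measure of $U$, which depends only on $p$. On $U$ we retain these three solutions, and outside $U$ we retain one, chosen definably.

Now let the phases of all petals be independent and uniformly distributed. The number $X$ of petals with phases in $U$ is binomial with parameters $\beta$ and $\delta$. There are $3^X$ ways of choosing a retained solution on every petal.

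Almost surely these choices give distinct total fluxes at $o$. Indeed, suppose that two of them use different solutions $y$ and $\tilde y$ on the $j$-th petal. By \eqref{eq:speed}, the derivative with respect to $\kappa_{f_j}$ of the difference of their total fluxes is $(\tilde y^{-p}-y^{-p})\,dc/d\kappa_{f_j}\neq0$. By Fubini's theorem, this difference vanishes only on a null set.

By \eqref{eq:pendant}, each total flux is balanced by exactly two phases $\kappa_{e_0}\in\T$, and distinct fluxes require distinct phases. Hence $n_{e_0}\geq2\cdot3^X$ almost surely, and $m_{e_0}\geq2(1+2\delta)^\beta$. The theorem follows from \eqref{eq:W}, with $\rho:=1+2\delta$.
\end{proof}

\subsection{Three parallel edges}
The mere presence of cycles does not force $W>L/\pi_p$.

\begin{proposition}
Let $\G$ consist of two vertices joined by three edges with rationally independent lengths. Then $W=L/\pi_p$ for every $p\in(1,\infty)$.
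\end{proposition}

\begin{proof}
Let $a_1\geq a_2\geq a_3$ be the numbers $A_e^p$ of a state, and let $\gamma:=1-1/p$. At either vertex, $z=|x_v|^p\leq a_3$ solves
\[
(a_1-z)^\gamma=(a_2-z)^\gamma+(a_3-z)^\gamma.
\]
If $a_1=a_3$, this forces $z=a_1$. Otherwise the quotient of the right-hand side by the left-hand side is strictly decreasing in $z$. In both cases $z$ is unique, so the two vertex values agree up to sign.

Suppose that the two edges other than $e$ have phases outside $\pi_p\Z$. The vertex values are then nonzero, since otherwise the solution would vanish on these two edges and hence also on $e$. After rescaling they are $(1,1)$ or $(1,-1)$. In each case the flux conditions determine the value and the flux at both ends of $e$, and hence $\kappa_e$. Thus $n_e\leq2$ almost everywhere, and Theorem~\ref{thm:formula} gives the claim.
\end{proof}

We have not determined all graphs for which equality holds in \eqref{eq:W} when $p\neq2$. Any such graph must violate the hypothesis of Theorem~\ref{thm:cycles}.

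\appendix

\section{Definable sets}\label{sec:app}

We call a subset of $\R^n$ \emph{definable} if it can be described by a first-order formula with real parameters in terms of the field operations, the order, the exponential function, and restrictions to compact boxes of functions analytic near those boxes. A map is definable if its graph is. Van den Dries and Miller \cite{DM} proved that this structure is o-minimal: every definable subset of $\R$ is a finite union of points and intervals. The following consequences can be found in \cite[Chapters~3, 4, 6 and~7]{vdD}.

\begin{proposition}\label{prop:omin}
\begin{enumerate}
\item A definable set is a finite disjoint union of connected definable $C^1$ submanifolds, called \emph{cells}. These may be chosen compatible with finitely many given definable sets, and so that finitely many given definable maps are $C^1$ on each cell. A definable function of one variable is piecewise constant or strictly monotone.
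\item Every definable surjection has a definable section.
\item The finite fibres of a definable map have bounded cardinality.
\item Let the dimension of a definable set be the largest dimension of its cells, with $\dim\emptyset=-\infty$. If $F$ is a definable map on $Y$, then $\dim F(Y)\leq\dim Y$. The points with infinite fibre form a definable set of dimension at most $\dim Y-1$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:definable}
The restrictions of $S$ and $C$ to any bounded interval are definable.
\end{lemma}

\begin{proof}
Real powers are definable through the exponential function, and inverses and derivatives of definable functions are definable. By the symmetries of $S$, it is thus enough to consider the inverse of $S|_{[0,\pi_p/2]}$, which is
\[
F(y)=\int_0^y(1-s^p)^{-1/p}\,ds .
\]
On $[0,1/2]$, termwise integration gives $F(y)=yF_0(y^p)$ with $F_0$ analytic on $(-1,1)$. On $[1/2,1]$ write $1-s^p=(1-s)B(s)$, where $B$ is positive and analytic on $(0,\infty)$. Then
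\[
F(1)-F(y)=(1-y)^{1-1/p}\int_0^1r^{-1/p}\,B\big(1-r(1-y)\big)^{-1/p}\,dr,
\]
and the last integral is analytic in $y$ near $[1/2,1]$.
\end{proof}

\end{document}
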